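\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\f}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{Families of Graphs That Intersect in Many Disjoint Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $H$, let $m(H)$ be the supremum of the densities of families of graphs on a common vertex set in which every two members share a copy of $H$. Let $t\Gamma$ be the union of $t$ vertex-disjoint copies of $\Gamma$.

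In 2019, Berger, Berkowitz, Devlin, Doppelt, Durham, Murthy and Vemuri showed that $\lim_t m(t\Gamma)^{1/t}\ge m(\Gamma)/(1-m(\Gamma))$, and asked whether this bound is optimal.

We show that it is not, and that $m(t\Gamma)$ need not even tend to zero. For the path $P_4$ with three edges, we prove that $m(tP_4)$ converges to $\Phi(-\sqrt2)=0.0786\ldots$, where $\Phi$ is the normal distribution function. The same limit holds for families that intersect in $t$ disjoint cycles, and for the double star with $d$ leaves at each center the limit is $\Phi(-d\sqrt2)$. The upper bounds follow from an asymptotically sharp isoperimetric inequality, in which the Hamming ball in Harper's theorem is replaced by a class of sparse graphs.
\end{abstract}

\section{Introduction}

We write $\G_n$ for the set of graphs with vertex set $[n]=\{1,\ldots,n\}$, $\mu$ for the uniform probability measure on $\G_n$, and $N=\binom n2$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\ex(n,\Gamma)$ is the Tur\'an number of $\Gamma$.

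A family $\f\subset\G_n$ is \emph{$H$-intersecting} if every two of its members have a copy of $H$ in common. Let $m(H)$ be the supremum of $\mu(\f)$ over all $n$ and all such families. If $H$ has an edge, then $2^{-e(H)}\le m(H)\le 1/2$. The study of $m(H)$ began with a conjecture of Simonovits and S\'os on triangles. Chung, Graham, Frankl and Shearer~\cite{CGFS} showed that $m(H)\le1/4$ when $H$ is not bipartite, and the conjecture itself was proved in~\cite{EFF}.

\begin{theorem}[Ellis, Filmus, and Friedgut, 2012]\label{Thm:EFF}
If every two members of $\f\subset\G_n$ share an odd cycle, then $\mu(\f)\le1/8$. In particular, $m(K_3)=1/8$.
\end{theorem}

The equality $m(H)=2^{-e(H)}$ is now known also for $K_4$~\cite{BZ} and for all large cliques~\cite{FH}.

\medskip

Bipartite graphs are much less understood. Alon observed that $m(H)=1/2$ for star forests, and Christofides showed that $m(P_4)\ge17/128$, where $P_4$ is the path with three edges (see~\cite{BZ}). The first upper bounds below $1/2$ appeared only in 2026. Gillott~\cite{Gillott} proved that a family in which every two members share a cycle has measure at most $1/2-c$, for an absolute constant $c>0$, and Han and Wang proved that $m(P_4)<1/2$ (see~\cite{KNST}).

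Disjoint unions were considered by Berger, Berkowitz, Devlin, Doppelt, Durham, Murthy and Vemuri~\cite{BBD}. Let $t\Gamma$ consist of $t$ vertex-disjoint copies of a non-empty graph $\Gamma$. The sequence $m(t\Gamma)$ is non-increasing and super-multiplicative, so $L(\Gamma)=\lim_{t\to\infty}m(t\Gamma)^{1/t}$ exists. By taking a super-majority of $\Gamma$-intersecting families on disjoint vertex sets, they proved that $L(\Gamma)\ge m(\Gamma)/(1-m(\Gamma))$, and they asked whether this can be improved.

\begin{question}[\cite{BBD}]\label{Q}
Is $L(\Gamma)=\dfrac{m(\Gamma)}{1-m(\Gamma)}$?
\end{question}

A positive answer would make $m(t\Gamma)$ exponentially small in $t$ whenever $m(\Gamma)<1/2$.

\medskip

We answer Question~\ref{Q} in the negative, and determine the limit of $m(t\Gamma)$ for an infinite family of trees. Call a graph \emph{$d$-bounded} if it has a bipartition in which all vertices on one side have degree at most $d$. Thus, the $1$-bounded graphs are the star forests. Let $T_d$ be the double star formed by two adjacent vertices with $d$ leaves attached to each, so that $T_1=P_4$.

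\begin{theorem}\label{Main}
Let $d\ge1$ be an integer.
\begin{enumerate}
\item If $\Gamma$ is not $d$-bounded, then $\lim_{t\to\infty}m(t\Gamma)\le\Phi(-d\sqrt2)$.
\item $\lim_{t\to\infty}m(tT_d)=\Phi(-d\sqrt2)$.
\item Let $c_t$ be the supremum of $\mu(\f)$ over all families in which every two members share $t$ vertex-disjoint cycles. Then $\lim_{t\to\infty}c_t=\Phi(-\sqrt2)$.
\end{enumerate}
\end{theorem}

In particular, $L(P_4)=1$, although $m(P_4)<1/2$. (For an example that does not rely on the latter inequality, take $\Gamma=sP_4$ with $s$ large. Then $L(\Gamma)=1$ and $m(\Gamma)<0.08$.) The theorem also exhibits a sharp gap: $\lim_t m(t\Gamma)$ equals $1/2$ for star forests, it is at most $\Phi(-\sqrt2)=0.0786\ldots$ for every other graph, and $P_4$ attains this bound.

The answer to Question~\ref{Q} is negative also for many graphs that contain cycles.

\begin{proposition}\label{Prop:sparse}
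If $\ex(n,\Gamma)=o(n^{3/2})$, then $L(\Gamma)=1$.
\end{proposition}

By~\cite{BS}, this applies to every even cycle of length at least $6$, while $m(\Gamma)<1/2$ for these graphs by~\cite{Gillott}.

\medskip

For the lower bounds we require a majority of the edges in every large induced subgraph, a device used by Keller and Lifshitz~\cite{KL} for the $p$-biased measure with $p>1/2$. Most of our work goes into the upper bound. Let $\s_{d,t}$ be the set of graphs in $\G_n$ that become $d$-bounded after the deletion of at most $t$ vertices. For $\B\subset\G_n$, put $\B\oplus\s_{d,t}=\{G\triangle Z:G\in\B,\ Z\in\s_{d,t}\}$.

\begin{theorem}\label{Iso}
For every integer $d\ge1$ and every $\alpha>0$ there is $t=t(d,\alpha)$ such that, for all $n$ and all $\B\subset\G_n$ with $\mu(\B)=\Phi(\beta)$, $\beta\in\mathbb R$,
\[
\mu(\B\oplus\s_{d,t})\ge\Phi\big(\beta+2\sqrt2\,d\big)-\alpha .
\]
\end{theorem}

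For large $n$, this is the expansion that Harper's theorem~\cite{Harper} guarantees when an \emph{arbitrary} set of $dn$ edges may be changed. The constant $2\sqrt2\,d$ is optimal, since a larger one would contradict Theorem~\ref{Main}(2).

To prove Theorem~\ref{Iso}, we expose a random graph edge by edge and push it toward $\B$. Adaptive exposure was introduced into these problems by Gillott~\cite{Gillott} and refined by Kupavskii, Noskov, Sokolov and Terekhov~\cite{KNST}. We control the push by a potential of the kind used in martingale proofs of Gaussian isoperimetry (see~\cite{BM,Eldan}). In~\cite{Gillott,KNST} the changes are conditionally independent, which cannot give the sharp constant here: we must change almost $n$ edges without creating a cycle, while independent random edges create many cycles once there are more than $(1/2+\eps)n$ of them. Instead, we distribute the changes among the vertices by an online balancing rule, and then round them so that almost every vertex is responsible for at most $d$ changes.

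\medskip \noindent Our argument needs $t$ to be large. It does not determine $m(P_4)$, and it does not decide whether the word `odd' can be dropped from Theorem~\ref{Thm:EFF}, that is, whether $c_1=1/8$. It would also be interesting to find $\lim_t m(tT)$ for other trees $T$.

\section{Proof of Theorem~\ref{Iso}}

We list the edges of $K_n$ as $e_1,\ldots,e_N$ in the order $12,13,23,14,24,34,\ldots$, and identify $\G_n$ with $\{-1,1\}^N$. Throughout the section, $0<\eps<1/10$. We need two lemmas.

By the Cauchy--Schwarz inequality, edge weights $q_e\ge0$ put total weight at most $|S|(\frac12\sum q_e^2)^{1/2}$ inside any vertex set $S$. By the fractional form of Hakimi's theorem~\cite{Hakimi}, each weight can therefore be split between its endpoints so that no vertex receives more than $(\frac12\sum q_e^2)^{1/2}$. The first lemma achieves almost the same without knowledge of the future weights.

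\begin{lemma}\label{Lem:split}
Suppose that weights $q_{e_1},\ldots,q_{e_N}\ge0$ are revealed in this order, that $\sum_e q_e^2\le2$, and that $\sum_{u<v}q_{uv}^2\le2\eps^2$ for every $v$. There is a deterministic rule which writes each weight, as soon as it is revealed, in the form $q_{uv}=a_{u,v}+a_{v,u}$ with $a_{u,v},a_{v,u}\ge0$, so that all but at most $2\eps^{-4}$ vertices $u$ satisfy
\[
\sum_{v\ne u}a_{u,v}\le\Big(\frac12\sum_e q_e^2\Big)^{1/2}+3\eps .
\]
\end{lemma}

\begin{proof}
Round $v$ treats the edges $uv$ with $u<v$. The \emph{load} $\ell_u$ of $u$ is the sum of the numbers $a_{u,\cdot}$ defined so far. We keep a level $\theta$, initially $\eps$, and a set of \emph{active} vertices, initially empty. Write $x_u=(\ell_u-\theta)_+$. Between rounds, we maintain the conditions
\begin{equation}\label{Eq:inv}
x_u\le\eps\ \text{ for all active }u,\qquad \sum_{u\text{ active}}x_u\le1/\eps .
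\end{equation}
Round $v$ has three stages.
\begin{enumerate}
\item[(i)] Using the values of $\theta$ and $x_u$ from the start of the round, put $a_{v,u}=\min(q_{uv},\theta\eps x_u)$ if $u$ is active, and $a_{v,u}=0$ otherwise. Put $a_{u,v}=q_{uv}-a_{v,u}$. At the end, make $v$ active. By~\eqref{Eq:inv} we have $\ell_v\le\theta$, so $x_v=0$.
\item[(ii)] Increase $\theta$, if necessary, until $\sum_{u\text{ active}}x_u\le1/\eps$.
\item[(iii)] Permanently deactivate every active vertex with $x_u>\eps$.
\end{enumerate}

Consider the potential $\Theta=\theta+\frac\eps2\sum_{u\text{ active}}x_u^2$. Between rounds, \eqref{Eq:inv} gives $\theta\le\Theta\le\theta+\eps/2$. Let $\Delta_v=\sum_{u<v}q_{uv}^2$. Since $p(q-\theta p)_+\le q^2/(4\theta)$ for all $p,q\ge0$, stage~(i) increases $\Theta$ by at most
\begin{equation}\label{Eq:incr}
\sum_{u<v\text{ active}}\Big(\eps x_ua_{u,v}+\frac\eps2a_{u,v}^2\Big)\le\frac{\Delta_v}{4\theta}+\frac{\eps\Delta_v}2 .
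\end{equation}
Stage~(ii) does not increase $\Theta$, as $\partial\Theta/\partial\theta=1-\eps\sum x_u\le0$ during this stage. Each deactivation decreases $\Theta$ by more than $\eps^3/2$. The potential starts at $\eps$ and never drops below $\eps$, and the increments~\eqref{Eq:incr} add up to at most $1/(2\eps)+\eps\le1/\eps$. Hence at most $2\eps^{-4}$ vertices are deactivated.

Put $h_v=(\frac12\sum_{w\le v}\Delta_w)^{1/2}$. We show by induction that $\Theta\le h_v+\eps+\eps h_v^2$ after round $v$. This is clear for $v=0$. Let $\theta$ be the level at the start of round $v$. If $\theta\ge h_v$, then
\[
\frac{\Delta_v}{4\theta}=\frac{h_v^2-h_{v-1}^2}{2\theta}\le h_v-h_{v-1},
\]
and the claim follows from~\eqref{Eq:incr}. If $\theta<h_v$, then after the round
\[
\Theta\le\theta+\frac\eps2+\frac{\Delta_v}{4\eps}+\frac{\eps\Delta_v}2\le h_v+\eps+\eps h_v^2,
\]
because $\Delta_v\le2\eps^2$. As $h_n\le1$, the final level is at most $h_n+2\eps$. So each vertex that is still active has load at most $h_n+3\eps$.
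\end{proof}

A random sign of mean $k\ge0$ can be obtained from a uniform sign by changing it with probability $k/2$. The second lemma says that a group of signs whose means add up to a little less than $2$ needs at most one change, even if the groups and the means are chosen adaptively.

Let $J$ be a finite set of labels. For $i\in[N]$, let $s_i\in\{-1,1\}$, $k_i\in[0,1]$ and $j_i\in J\cup\{*\}$ be functions of $Y_1,\ldots,Y_{i-1}$, such that $k_i\le\eps/2$ whenever $j_i\ne*$. Write $\xi_i=s_iY_i$, and let the law of $Y\in\{-1,1\}^N$ be given by $\E[\xi_i\mid Y_1,\ldots,Y_{i-1}]=k_i$. For $j\in J$ put
\[
\Lambda_j(i)=\prod_{l\le i:\ j_l=j}(1+k_l\xi_l).
\]
We say that $j$ is \emph{good} for the outcome $Y$ if
\begin{equation}\label{Eq:good}
\max_i|\Lambda_j(i)-1|\le\eps\qquad\text{and}\qquad\sum_{i:\ j_i=j}k_i\le2(1-3\eps).
\end{equation}

\begin{lemma}\label{Lem:round}
There is a coupling of $Y$ with a uniform $X\in\{-1,1\}^N$ in which $X_i=Y_i$ whenever $k_i=0$, and for each good label $j$ there is at most one $i$ with $j_i=j$ and $X_i\ne Y_i$.
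\end{lemma}

\begin{proof}
Define
\[
A_j(i)=\sum_{l\le i:\ j_l=j}k_l\Lambda_j(l-1)\frac{1-\xi_l}2,\qquad f_j(i)=\frac{1-A_j(i)}{\Lambda_j(i)} .
\]
Thus $f_j(0)=1$, and a step with $j_i=j$ replaces $f=f_j(i-1)$ by $f/(1+k_i)$ if $\xi_i=1$, and by $(f-k_i)/(1-k_i)$ if $\xi_i=-1$. The label $j$ is \emph{spent} from the first step $i$ with $j_i=j$ and $k_i\ge f_j(i-1)$ onward. Until then, $f_j>0$.

We sample $X$ and build $Y$ one coordinate at a time. Call $j$ \emph{fresh} if no coordinate with label $j$ has been changed so far. If $X_i=s_i$, put $Y_i=X_i$. Otherwise, we change the coordinate to $s_i$ with the following probability:
\begin{itemize}
\item $k_i$, if $j_i=*$ or $j_i$ is spent;
\item $k_i/f_{j_i}(i-1)$, if $j_i$ is unspent and fresh;
\item $0$, if $j_i$ is unspent and not fresh.
\end{itemize}
We claim that, given $Y_1,\ldots,Y_i$, the unspent labels $j$ are fresh independently, with probabilities $f_j(i)$. Assume this for $i-1$, and condition on $Y_1,\ldots,Y_{i-1}$. If $j_i=*$ or $j_i$ is spent, then $\xi_i$ has mean $k_i$ and is independent of the states of the labels. Otherwise, write $f=f_{j_i}(i-1)$. The probability that $\xi_i=1$ is $\frac12+\frac12 f\cdot\frac{k_i}{f}=\frac{1+k_i}2$. The probability that $\xi_i=1$ and $j_i$ is fresh after the step is $f/2$. The probability that $\xi_i=-1$ and $j_i$ is fresh after the step is $(f-k_i)/2$. No other label is involved, so Bayes' rule gives the claim for $i$. The same calculation shows that $Y$ has the required law.

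It remains to check that a good label $j$ is never spent. We have
\[
A_j(i)=\frac12\sum_{l\le i:\ j_l=j}k_l\Lambda_j(l-1)-\frac{\Lambda_j(i)-1}2\le(1+\eps)(1-3\eps)+\frac\eps2<1-\eps .
\]
Also, $k_i\Lambda_j(i-1)<\eps$ when $j_i=j$. Hence $k_i<f_j(i-1)$ at all such steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Iso}]
Fix $\eps$ with $(10d+3)\eps\le\alpha$. Put $r=2\sqrt2\,d(1-8\eps)$, and choose $0<\gamma<\eps$ with $\Phi(\Phi^{-1}(\gamma)+r)\le\eps$. Let $\eta>0$ be sufficiently small in terms of $d,\eps,\gamma$. The letter $C$ and the $O(\cdot)$ notation stand for constants that depend only on $d,\eps,\gamma$. We shall construct a random graph $Y$ that lies in $\B$ with the required probability, and that usually differs from a uniform graph by a member of $\s_{d,t}$.

\medskip\noindent\textbf{Step 1: The target biases.}
For $y\in\{-1,1\}^N$, let $b_i$ be the proportion of the extensions of $(y_1,\ldots,y_i)$ that lie in $\B$. Then $b_0=\Phi(\beta)$, $b_N\in\{0,1\}$, and
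\[
b_i=b_{i-1}+g_i\xi_i,\qquad \xi_i=s_iy_i,
\]
where $g_i\ge0$ and $s_i\in\{-1,1\}$ depend only on $y_1,\ldots,y_{i-1}$. Let $\tau$ be the least $i\ge0$ with $b_i\notin[\gamma,1-\gamma]$. A step $i\le\tau$ is \emph{large} if $g_i>\eta$, and \emph{small} otherwise. Put $\sigma_i=g_i/\phi(\Phi^{-1}(b_{i-1}))$ for small steps, and $\sigma_i=0$ for all other steps. Define
\[
\rho_0=r,\qquad w_i=\rho_{i-1}\sigma_i,\qquad\rho_i=\rho_{i-1}\sqrt{1-\sigma_i^2}.
\]
Since $w_i^2=\rho_{i-1}^2-\rho_i^2$, we have
\begin{equation}\label{Eq:energy}
\sum_iw_i^2\le r^2,\qquad\text{and}\qquad \sigma_i,w_i\le C\min(g_i,\eta).
\end{equation}

A vertex $v$ is \emph{heavy} at step $i$ if $\sum_{l<i:\,v\in e_l}w_l^2>\eta$. At most $2r^2/\eta$ vertices ever become heavy. A small step $i$ is \emph{light} if neither endpoint of $e_i$ is heavy at that step. For each vertex $v$,
\begin{equation}\label{Eq:light}
\sum_{i\text{ light}:\ v\in e_i}w_i^2\le\eta+C\eta^2\le2\eta .
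\end{equation}
Put $q_{e_i}=w_i/(2d)$ for light steps, and $q_{e_i}=0$ otherwise. Then $\sum q_e^2\le2(1-8\eps)^2$, and by~\eqref{Eq:light}, Lemma~\ref{Lem:split} applies. It yields numbers $a_{u,v}$ such that
\begin{equation}\label{Eq:load}
\sum_va_{u,v}\le1-5\eps\quad\text{for all but at most $2\eps^{-4}$ vertices $u$.}
\end{equation}
The type of step $i$, the numbers $\sigma_i,w_i,\rho_i$, and the splitting of $q_{e_i}$ are all determined by $y_1,\ldots,y_{i-1}$.

\medskip\noindent\textbf{Step 2: The actual biases.}
Declare each vertex a \emph{center} with probability $\eps$ and a \emph{leaf} otherwise, and give each edge a uniform color in $[d]$. All these choices are independent, and we denote them by $\omega$. The set of labels is $J=[n]\times[d]$. If step $i$ is light and $e_i$ joins a leaf $u$ to a center $v$, put
\[
k_i=\frac{2d\,a_{u,v}}{\eps(1-\eps)},\qquad j_i=(u,\text{color of }e_i).
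\]
In all other cases $j_i=*$. Put $k_i=0$ for the remaining light steps, $k_i=w_i$ for small steps that are not light, $k_i=1$ for large steps, and $k_i=0$ for $i>\tau$. For every fixed $y$ and every small step $i$,
\begin{equation}\label{Eq:mean}
\E_\omega k_i=w_i,\qquad 0\le k_i\le Cw_i\le\eps/2 .
\end{equation}

We use two distributions of the pair $(\omega,Y)$. In both, $\omega$ is chosen as above. Under $\PP$, the mean of $\xi_i$ given $\omega,Y_1,\ldots,Y_{i-1}$ is $k_i$. Under $\QQ$, this mean is $1$ for large steps and $0$ for all other steps. In particular, $Y$ and $\omega$ are independent under $\QQ$.

The density of $\PP$ with respect to $\QQ$ is $W=\prod_{i\text{ small}}(1+k_i\xi_i)$. Under $\QQ$, the partial products of $\prod_{i\text{ small}}(1+k_i\xi_i)^2e^{-k_i^2}$ form a supermartingale. By~\eqref{Eq:energy} and~\eqref{Eq:mean}, we always have $\sum_{i\text{ small}}k_i^2\le C$. Hence $\E_\QQ W^2\le C$, and so every random variable $R$ satisfies
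\begin{equation}\label{Eq:transfer}
\E_\PP|R|\le C(\E_\QQ R^2)^{1/2}.
\end{equation}
It is essential that this constant does not depend on $\eta$.

Under both distributions, the conditional mean of $\xi_i$ is non-negative. As $b_i^2-b_{i-1}^2=2b_{i-1}g_i\xi_i+g_i^2$, and as each large step increases $b_i$ by more than $\eta$, both distributions satisfy
\begin{equation}\label{Eq:sub}
\E\sum_ig_i^2\le1,\qquad \E\,\#\{\text{large steps}\}\le1/\eta .
\end{equation}

\medskip\noindent\textbf{Step 3: The probability of reaching $\B$.}
Let $V(b,\rho)=\Phi(\Phi^{-1}(b)+\rho)$, with $V(0,\rho)=0$ and $V(1,\rho)=1$, and put $V_i=V(b_i,\rho_i)$. A large step increases $b_i$ and leaves $\rho_i$ unchanged, so it does not decrease $V_i$. The function $V$ is smooth on $[\gamma/2,1-\gamma/2]\times[0,r]$, and with $z=\Phi^{-1}(b)$,
\[
\partial_bV=\frac{\phi(z+\rho)}{\phi(z)},\qquad
\partial_b^2V=-\frac{\rho\,\phi(z+\rho)}{\phi(z)^2},\qquad
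\partial_\rho V=\phi(z+\rho).
\]
At a small step, $\rho_i-\rho_{i-1}=-\frac12\rho_{i-1}\sigma_i^2+O(g_i^4)$. Writing $\psi_i=\phi(\Phi^{-1}(b_{i-1})+\rho_{i-1})\le1$, we obtain from Taylor's formula
\begin{align*}
\E_\PP[V_i-V_{i-1}\mid\omega,Y_1,\ldots,Y_{i-1}]
&=\psi_i\Big(\sigma_ik_i-\frac{\rho_{i-1}\sigma_i^2}2-\frac{\rho_{i-1}\sigma_i^2}2\Big)+O(g_i^3)\\
&=\psi_i\sigma_i(k_i-w_i)+O(\eta g_i^2).
\end{align*}
Summing over $i\le\tau$ and using~\eqref{Eq:sub}, we get
\[
\E_\PP V_\tau\ge V_0-\E_\PP|R|-C\eta,\qquad\text{where } R=\sum_{i\text{ light}}\psi_i\sigma_i(k_i-w_i).
\]

Fix $y$. By~\eqref{Eq:mean}, $R$ is a mean-zero function of the independent types (center or leaf) of the vertices. By~\eqref{Eq:light}, changing the type of $v$ changes $R$ by at most
\[
C\sum_{i\text{ light}:\ v\in e_i}\sigma_iw_i\le C\Big(\eta\sum_{i:\ v\in e_i}g_i^2\Big)^{1/2}.
\]
The Efron--Stein inequality gives $\E_\omega R^2\le C\eta\sum_ig_i^2$. Since $Y$ and $\omega$ are independent under $\QQ$, \eqref{Eq:sub} yields $\E_\QQ R^2\le C\eta$, and then~\eqref{Eq:transfer} yields $\E_\PP|R|\le C\sqrt\eta$. We now fix $\eta$ so small that $\E_\PP V_\tau\ge V_0-\eps$.

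Either $b_\tau<\gamma$ or $b_\tau>1-\gamma$, and in both cases $V_\tau\le b_\tau+\eps$ by the choice of $\gamma$. The coordinates after $\tau$ are uniform, so $\PP(Y\in\B)=\E_\PP b_\tau$. As $\phi\le1/\sqrt{2\pi}$, we conclude that
\begin{equation}\label{Eq:reach}
\PP(Y\in\B)\ge\Phi(\beta+r)-2\eps\ge\Phi(\beta+2\sqrt2\,d)-(10d+2)\eps .
\end{equation}

\medskip\noindent\textbf{Step 4: Almost all labels are good.}
We show that the $\QQ$-expected number of labels that violate~\eqref{Eq:good} is at most $C$.

Under $\QQ$, each $\Lambda_j$ is a martingale. Stopping it when it first leaves $[1-\eps,1+\eps]$ and computing the variance gives
\[
\eps^2\,\QQ\Big(\max_i|\Lambda_j(i)-1|>\eps\Big)\le(1+\eps)^2\,\E_\QQ\sum_{i:\ j_i=j}k_i^2 .
\]
The right-hand sides add up to at most $C$ over all $j$.

For the second condition in~\eqref{Eq:good}, fix $y$ and a label $j=(u,c)$ with $\sum_va_{u,v}\le1-5\eps$. If $u$ is a center, then $j$ is never used. Given that $u$ is a leaf,
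\[
\sum_{i:\ j_i=j}k_i=\frac{2d}{\eps(1-\eps)}\sum_va_{u,v}\,\mathbf 1[v\text{ is a center and $uv$ has color }c]
\]
is a sum of independent terms. Its mean is at most $2(1-5\eps)/(1-\eps)\le2(1-4\eps)$, and its variance is at most $C\sum_va_{u,v}^2$. By Chebyshev's inequality, it exceeds $2(1-3\eps)$ with probability at most $C\sum_va_{u,v}^2$. These probabilities add up to at most $C\sum_eq_e^2\le C$. By~\eqref{Eq:load}, at most $2d\eps^{-4}$ labels have not been considered. This proves the claim.

Markov's inequality and~\eqref{Eq:transfer} now give
\begin{equation}\label{Eq:bad}
\PP(\text{more than $t/3$ labels are not good})\le C/\sqrt t .
\end{equation}

\medskip\noindent\textbf{Step 5: The coupling.}
Work under $\PP$. For each $\omega$, couple $Y$ with a uniform graph $X$ by Lemma~\ref{Lem:round}. Let $U$ consist of all vertices that become heavy, one endpoint of $e_i$ for each large step $i$, and all $u$ for which some label $(u,c)$ is not good. Every edge of $X\triangle Y$ that avoids $U$ comes from a light step with $k_i>0$, and hence joins a leaf to a center. Each leaf outside $U$ lies in at most one such edge of each color. Thus $(X\triangle Y)-U$ is $d$-bounded.

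If $t\ge6r^2/\eta$, then~\eqref{Eq:sub} and~\eqref{Eq:bad} give $\PP(|U|>t)\le3/(\eta t)+C/\sqrt t$. This is at most $\eps$ for a suitable $t$ that depends only on $d$ and $\alpha$. Whenever $Y\in\B$ and $|U|\le t$, we have $X\in\B\oplus\s_{d,t}$. Since $X$ is uniform, the theorem follows from~\eqref{Eq:reach}.
\end{proof}

\section{Proofs of Theorem~\ref{Main} and Proposition~\ref{Prop:sparse}}

All our lower bounds use the family
\[
\f_n(M,D)=\Big\{G\in\G_n:\ e(G-U)>\frac12\binom{n-M}2+\frac D2\ \text{ for all }U\subset[n]\text{ with }|U|=M\Big\}.
\]
If $G_1,G_2\in\f_n(M,D)$, then $G_1\cap G_2$ has more than $D$ edges outside any $M$ vertices. Therefore, if $M=t|V(\Gamma)|$ and $D\ge\ex(n-M,\Gamma)$, we can find $t$ disjoint copies of $\Gamma$ in $G_1\cap G_2$ one after another. In this case, $\f_n(M,D)$ is $t\Gamma$-intersecting.

We use Hoeffding's inequality in the following form: a binomial variable with at most $k$ trials exceeds its mean by $h$ with probability at most $e^{-2h^2/k}$, and the same bound holds for the lower tail.

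\begin{lemma}\label{Lem:lower}
For fixed $M$ and $d>0$, we have $\liminf_{n\to\infty}\mu(\f_n(M,dn))\ge\Phi(-d\sqrt2)$.
\end{lemma}

\begin{proof}
With probability at least $1-1/n$, all degrees of a uniform $G\in\G_n$ are at most $(n-1)/2+\sqrt{n\log n}$. In that case, every $U$ of size $M$ satisfies
\[
e(G-U)-\frac12\binom{n-M}2\ge e(G)-\frac N2-M\sqrt{n\log n}-M^2 .
\]
So it suffices that $e(G)-N/2>(d/2+o(1))n$. The standard deviation of $e(G)$ is $(1+o(1))n/(2\sqrt2)$, and the central limit theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We start with the upper bounds, following the usual deduction of Katona's intersection theorem from Harper's theorem. Fix $\alpha>0$, let $t_0=t(d,\alpha)$ be given by Theorem~\ref{Iso}, and let $t>t_0$. Suppose that every two members of a non-empty family $\f$ share $t$ vertex-disjoint graphs, none of which is $d$-bounded. Then no intersection of two members of $\f$ lies in $\s_{d,t_0}$.

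Let $\B=\{\overline G:G\in\f\}$ be the family of complements. If $G'=\overline G\triangle Z$, then $G\cap G'\subset Z$. Since $\s_{d,t_0}$ is closed under deleting edges, $\B\oplus\s_{d,t_0}$ is disjoint from $\f$. Writing $\mu(\f)=\mu(\B)=\Phi(\beta)$, we obtain
\[
\Phi(\beta)+\Phi(\beta+2\sqrt2\,d)\le1+\alpha .
\]
The left-hand side is continuous and strictly increasing in $\beta$, and equals $1$ at $\beta=-d\sqrt2$. Letting $\alpha\to0$ proves~(1). It also proves the upper bounds in~(2) and~(3), since $T_d$ is not $d$-bounded and no cycle is $1$-bounded.

For the lower bound in~(2), recall the well-known bound $\ex(n,T_d)\le dn$. Indeed, a graph with more than $dn$ edges has a subgraph of minimum degree at least $d+1$ and average degree greater than $2d$. In this subgraph, a vertex of degree at least $2d+1$ and any of its neighbors are the centers of a copy of $T_d$. Hence $\f_n(t(2d+2),dn)$ is $tT_d$-intersecting, and Lemma~\ref{Lem:lower} gives $m(tT_d)\ge\Phi(-d\sqrt2)$ for every $t$.

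For~(3), the Erd\H{o}s--P\'osa theorem~\cite{EP} provides $M=M(t)$ such that any graph without $t$ vertex-disjoint cycles becomes a forest after the deletion of at most $M$ vertices. A forest on at most $n$ vertices has fewer than $n$ edges, so every two members of $\f_n(M,n)$ share $t$ vertex-disjoint cycles. By Lemma~\ref{Lem:lower}, $c_t\ge\Phi(-\sqrt2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:sparse}]
Fix an integer $K\ge4$, and let $t\to\infty$. Put
\[
M=t|V(\Gamma)|,\qquad n=KM,\qquad\lambda=\frac{8\sqrt{\log(eK)}}K,\qquad p=\frac12+\frac\lambda{\sqrt n}.
\]
The family $\f=\f_n(M,\ex(n-M,\Gamma))$ is $t\Gamma$-intersecting. Let $\mu_p$ be the law of $G\sim G(n,p)$.

There are at most $(eK)^M$ sets $U$ of size $M$, and each of them meets at most $Mn$ pairs. The number of edges of $G$ that meet a given $U$ exceeds its mean by $M\sqrt{n\log(eK)}=\lambda n^{3/2}/8$ with probability at most $(eK)^{-2M}$. So with probability $1-o(1)$ this happens for no $U$, and also $e(G)\ge pN-n\log n$. For large $n$ we have $\binom{n-M}2\ge n^2/4$, and then every $U$ satisfies
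\[
e(G-U)-\frac12\binom{n-M}2\ge\frac{\lambda n^{3/2}}4-\frac{\lambda n^{3/2}}8-n\log n>\ex(n-M,\Gamma).
\]
Thus $\mu_p(\f)=1-o(1)$. By the Cauchy--Schwarz inequality,
\[
\mu_p(\f)^2\le\mu(\f)\big(1+(2p-1)^2\big)^N\le\mu(\f)\,e^{2\lambda^2n}.
\]
It follows that $L(\Gamma)\ge\exp\big(-128\,|V(\Gamma)|\log(eK)/K\big)$. Letting $K\to\infty$ gives $L(\Gamma)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} F.~Barthe and B.~Maurey, Some remarks on isoperimetry of Gaussian type, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 419--434.

\bibitem{BBD} A.~Berger, R.~Berkowitz, P.~Devlin, M.~Doppelt, S.~Durham, T.~Murthy, and H.~Vemuri, Connected-intersecting families of graphs, arXiv:1901.01616, 2019.

\bibitem{BZ} A.~Berger and Y.~Zhao, $K_4$-intersecting families of graphs, arXiv:2103.12671, 2021.

\bibitem{BS} J.~A.~Bondy and M.~Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

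\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl, and J.~B.~Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{Eldan} R.~Eldan, A two-sided estimate for the Gaussian noise stability deficit, \emph{Invent. Math.} 201 (2015), 561--624.

\bibitem{EFF} D.~Ellis, Y.~Filmus, and E.~Friedgut, Triangle-intersecting families of graphs, \emph{J. Eur. Math. Soc.} 14 (2012), 841--885.

\bibitem{EP} P.~Erd\H{o}s and L.~P\'osa, On independent circuits contained in a graph, \emph{Canad. J. Math.} 17 (1965), 347--352.

\bibitem{FH} Y.~Fang and H.~Huang, Extremal $K_t$-intersecting graph families for large $t$, arXiv:2611.27793, 2026.

\bibitem{Gillott} B.~Gillott, A generalisation of the concentration-of-measure phenomenon with applications to intersection problems, arXiv:2606.30351, 2026.

\bibitem{Hakimi} S.~L.~Hakimi, On the degrees of the vertices of a directed graph, \emph{J. Franklin Inst.} 279 (1965), 290--308.

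\bibitem{Harper} L.~H.~Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} 1 (1966), 385--393.

\bibitem{KL} N.~Keller and N.~Lifshitz, A note on large $H$-intersecting families, \emph{SIAM J. Discrete Math.} 33 (2019), 398--401.

\bibitem{KNST} A.~Kupavskii, F.~Noskov, G.~Sokolov, and N.~Terekhov, Families that intersect in an arithmetic progression, arXiv:2610.26243, 2026.

\end{thebibliography}

\end{document}
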